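\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\fbl}{\mathrm{FBL}}

\title[Free dual Banach lattices and copies of $\ell_1$]{Free dual Banach lattices and complemented copies of $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B42, 46B10}
\keywords{Free Banach lattice; dual Banach lattice; order continuous norm; complemented subspace.}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Garc\'ia-S\'anchez and Tradacete that $\fbl[E]^{**}$ is the free dual Banach lattice generated by a Banach space $E$ if and only if $E$ has no complemented subspace isomorphic to $\ell_1$. The argument needs only the universal property of $\fbl[E]$ and textbook facts. It also shows that, when $E$ has such a subspace, no free dual Banach lattice over $E$ exists. This answers a question of the same authors.
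\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary answer to the question of which Banach spaces generate a free object among duals of Banach lattices.

\medskip

Avil\'es, Rodr\'iguez and Tradacete \cite{ART} associated to each Banach space $E$ its \emph{free Banach lattice} $\fbl[E]$. It comes with a linear isometric embedding $\phi_E:E\to\fbl[E]$ and is characterized as follows: any operator $T$ from $E$ into a Banach lattice has the form $T=\hat T\circ\phi_E$ for exactly one lattice homomorphism $\hat T$ on $\fbl[E]$, and $\|\hat T\|=\|T\|$. We will use nothing else about this space. Its general theory can be found in \cite{OTTT}.

\medskip

If the targets are required to be duals of Banach lattices, and the homomorphisms to be weak*-to-weak* continuous, one obtains the \emph{free dual Banach lattice} over $E$ (Definition \ref{def:free}). This notion is due to Garc\'ia-S\'anchez and Tradacete, whose main result \cite[Theorem 4.6]{GT} says that $\fbl[E]^{**}$ has this universal property if and only if $\ell_1$ is not isomorphic to a complemented subspace of $E$. For sufficiency, they combine a theorem of Bessaga and Pe\l czy\'nski \cite{BP} with the factorization theorem of Ghoussoub and Johnson \cite[Theorem I.2]{GJ}, taking the norm estimates from the proof of the latter. For necessity, they map $\ell_1$ onto $L_1[0,1]$, use the Krein--Milman theorem to show that the resulting homomorphism into $\Ccal[0,1]^*$ is onto, and deduce that $\Ccal[0,1]$ would be an ideal in a Dedekind complete lattice. They ask whether some other lattice could be free over $E$ when the bidual is not.

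\medskip

We prove their theorem, and answer this question in the negative, in Theorem \ref{thm:main}. For sufficiency no factorization is needed. A renorming shows that the norm of a positive functional on $\fbl[E]$ can be computed on the elements $|\phi_Ex|$ alone. From this, weak compactness of the order intervals of $\fbl[E]^*$ follows in a few lines, and the Hahn--Banach theorem then gives the extension. For necessity we test the universal property on a single sequence of measures, each supported on three points, and evaluate at a single element of the predual.

\medskip

Some of the intermediate statements are known. Proposition \ref{prop:oc}, on the order continuity of $\fbl[E]^*$, is part of a result of Oikhberg, Taylor, Tradacete and Troitsky \cite[Theorem 9.20]{OTTT}, whose argument passes through an $L_1(\mu)$ representation and almost order bounded sets. The formula in Lemma \ref{lem:norm} is the dual form of Oikhberg's description of the unit ball of $\fbl[E]$ \cite[Proposition 2.4]{Oikhberg}, and it reflects the maximality of the free norm, on which Troitsky's construction \cite{Troitsky} is based. Lemma \ref{lem:BP} is a form of the Bessaga--Pe\l czy\'nski theorem, and using that theorem to obtain order continuity is an idea already present in \cite{GT}, by way of \cite{GJ}. All three statements are proved here in full. What we add is the direct route through them and the argument for necessity. As far as we know, the non-existence statement is new.

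\medskip

Section \ref{sec:prelim} collects the classical facts we need. Section \ref{sec:oc} deals with the dual of $\fbl[E]$, and the theorem is proved in Section \ref{sec:free}.

\section{Preliminaries on order intervals and copies of $\ell_1$}\label{sec:prelim}

All spaces are real, and operators are linear and bounded. We write $B_X$ for the closed unit ball of $X$ and $J_X:X\to X^{**}$ for the canonical embedding. If $X$ is a Banach lattice, then $J_X$ is a lattice homomorphism, and positive parts in $X^*$ are given by the Riesz--Kantorovich formula
\begin{equation}\label{eq:RK}
(x^*)^+(x)=\sup_{z\in[0,x]}x^*(z)\qquad (x^*\in X^*,\ x\in X_+).
\end{equation}
The only other result on Banach lattices that we quote is the usual characterization of order continuity (cf. \cite[Theorem 2.4.2]{MN}).

\begin{thm}\label{thm:oc}
For a Banach lattice $X$, the following are equivalent:
\begin{enumerate}
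\item The norm of $X$ is order continuous.
\item Every increasing order bounded sequence in $X$ converges in norm.
\item Every order interval of $X$ is weakly compact.
\end{enumerate}
\end{thm}

Complemented copies of $\ell_1$ will be found with the next lemma, which goes back to \cite{BP}. We include the gliding hump proof.

\begin{lem}\label{lem:BP}
Let $E$ be a Banach space. Suppose that $(x_n)\subset B_E$, $(x_n^*)\subset E^*$ and $C>0$ satisfy
\[
x_n^*(x_n)=1\quad(n\in\N),\qquad \sum_{n=1}^\infty|x_n^*(x)|\leq C\|x\|\quad(x\in E).
\]
Then $E$ has a complemented subspace isomorphic to $\ell_1$.
\end{lem}

\begin{proof}
Passing to a subsequence of the pairs $(x_n,x_n^*)$, we may assume that $a_k=\lim_n x_k^*(x_n)$ exists for every $k$. Then $\sum_k|a_k|\leq C$. Take $n_1$ with $\sum_{k\geq n_1}|a_k|<1/4$, and then successively $n_{i+1}>n_i$ so large that
\[
\sum_{k\geq n_{i+1}}|x_k^*(x_{n_i})|<\frac14
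\qquad\text{and}\qquad
\sum_{j\leq i}|x_{n_j}^*(x_{n_{i+1}})-a_{n_j}|<\frac14 .
\]
Thus $\sum_{j\neq i}|x_{n_j}^*(x_{n_i})|<3/4$ for every $i$. Define $U:\ell_1\to E$ by $Ue_i=x_{n_i}$ and $V:E\to\ell_1$ by $Vx=(x_{n_j}^*(x))_j$. Then $\|VU-I\|\leq 3/4$, so $VU$ is invertible. Hence $U$ is an isomorphic embedding and $U(VU)^{-1}V$ is a projection onto its range.
\end{proof}

\section{Order continuity of $\fbl[E]^*$}\label{sec:oc}

We start by computing the norm of a positive functional on $\fbl[E]$.

\begin{lem}\label{lem:norm}
For every Banach space $E$ and every $\xi\in\fbl[E]^*_+$,
\[
\|\xi\|=\sup_{x\in B_E}\xi(|\phi_Ex|).
\]
\end{lem}

\begin{proof}
The supremum is clearly at most $\|\xi\|$. Let $c$ be any number greater than the supremum. Then
\[
\|f\|_c=\max\{\|f\|,\ c^{-1}\xi(|f|)\}
\]
is an equivalent lattice norm on $\fbl[E]$, and $\phi_E:E\to(\fbl[E],\|\cdot\|_c)$ is a contraction. The lattice homomorphism extending this contraction is the identity map, so the universal property gives $\|f\|_c\leq\|f\|$ for all $f$. Therefore $|\xi(f)|\leq\xi(|f|)\leq c\|f\|$, that is, $\|\xi\|\leq c$.
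\end{proof}

\begin{prop}\label{prop:oc}
If $E$ has no complemented subspace isomorphic to $\ell_1$, then $\fbl[E]^*$ has order continuous norm.
\end{prop}

\begin{proof}
Otherwise, by Theorem \ref{thm:oc}, some increasing order bounded sequence in $\fbl[E]^*$ is not Cauchy. Taking the increments of a subsequence and rescaling, we find $\xi,\xi_1,\xi_2,\ldots\in\fbl[E]^*_+$ such that
\[
\|\xi_n\|>1\quad\text{and}\quad \xi_1+\dots+\xi_n\leq\xi\qquad(n\in\N).
\]
By Lemma \ref{lem:norm}, the seminorm $p_n(x)=\xi_n(|\phi_Ex|)$ on $E$ exceeds $1$ at some $x_n\in B_E$. The Hahn--Banach theorem gives $x_n^*\in E^*$ with $x_n^*(x_n)=1$ and $|x_n^*(x)|\leq p_n(x)$ for all $x\in E$. Since
\[
\sum_{n=1}^\infty|x_n^*(x)|\leq\sum_{n=1}^\infty\xi_n(|\phi_Ex|)\leq\xi(|\phi_Ex|)\leq\|\xi\|\,\|x\|,
\]
Lemma \ref{lem:BP} yields a complemented copy of $\ell_1$ in $E$, a contradiction.
\end{proof}

\section{Free dual Banach lattices}\label{sec:free}

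The following notion was introduced in \cite[Definition 4.4]{GT}.

\begin{defn}\label{def:free}
Let $E$ be a Banach space, $Z$ a Banach lattice and $\iota:E\to Z^*$ a linear isometric embedding. The pair $(Z^*,\iota)$ is a \emph{free dual Banach lattice over $E$} if, whenever $X$ is a Banach lattice and $T:E\to X^*$ is an operator, exactly one weak*-to-weak* continuous lattice homomorphism $\check T$ makes the diagram
\[
\xymatrix{
Z^*\ar@{-->}[rd]^{\check T} & \\
E\ar[u]^{\iota}\ar[r]_{T} & X^*
}
\]
commute, and this homomorphism satisfies $\|\check T\|=\|T\|$.
\end{defn}

The extensions will be supplied by the next proposition. Its proof combines weak compactness with the familiar duality between lattice homomorphisms and interval preserving operators (cf. \cite[Theorem 1.4.19]{MN}), which we verify directly.

\begin{prop}\label{prop:ext}
Let $X$ and $Y$ be Banach lattices such that $Y^*$ has order continuous norm, and let $H:Y\to X^*$ be a lattice homomorphism. Define $S:X\to Y^*$ by $(Sx)(f)=(Hf)(x)$. Then $S^*:Y^{**}\to X^*$ is a lattice homomorphism, $S^*\circ J_Y=H$ and $\|S^*\|=\|H\|$.
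\end{prop}

\begin{proof}
The last two assertions, and the positivity of $S$, are immediate from the definition. Fix $x\in X_+$ and let $A\subset[0,Sx]$ be the weak closure of the convex set $S[0,x]$. By Theorem \ref{thm:oc}, $A$ is weakly compact, hence weak* closed. For $f\in Y$, formula \eqref{eq:RK} applied to $Hf$ and to $J_Yf$ gives
\[
\sup_{\xi\in A}\xi(f)=(Hf)^+(x)=(H(f^+))(x)=(Sx)(f^+)=\sup_{\xi\in[0,Sx]}\xi(f).
\]
So no element of $Y$ separates a point of $[0,Sx]$ from $A$, and the Hahn--Banach theorem gives $A=[0,Sx]$. Consequently, for every $u\in Y^{**}$,
\[
(S^*u)^+(x)=\sup_{\xi\in A}u(\xi)=\sup_{\xi\in[0,Sx]}u(\xi)=u^+(Sx)=(S^*(u^+))(x).
\]
As $x\in X_+$ was arbitrary, $(S^*u)^+=S^*(u^+)$.
\end{proof}

We can now prove the theorem. The equivalence of (1) and (2) is \cite[Theorem 4.6]{GT}, and (3) settles the question raised after it.

\begin{thm}\label{thm:main}
For a Banach space $E$, the following are equivalent:
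\begin{enumerate}
\item $E$ has no complemented subspace isomorphic to $\ell_1$.
\item $(\fbl[E]^{**},K_E)$, where $K_E=J_{\fbl[E]}\circ\phi_E$, is a free dual Banach lattice over $E$.
\item There exists a free dual Banach lattice over $E$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ The map $K_E$ is an isometric embedding into the dual of the Banach lattice $\fbl[E]^*$. Given a Banach lattice $X$ and an operator $T:E\to X^*$, Proposition \ref{prop:oc} allows us to apply Proposition \ref{prop:ext} to $\hat T:\fbl[E]\to X^*$. We obtain a weak*-to-weak* continuous lattice homomorphism $\check T:\fbl[E]^{**}\to X^*$ with $\check T\circ K_E=\hat T\circ\phi_E=T$ and $\|\check T\|=\|\hat T\|=\|T\|$. If $R$ is any weak*-to-weak* continuous lattice homomorphism with $R\circ K_E=T$, then $R\circ J_{\fbl[E]}=\hat T$ by the uniqueness of $\hat T$. Thus $R$ and $\check T$ agree on a weak* dense subspace, and $R=\check T$.

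\medskip

$(2)\Rightarrow(3)$ This is trivial.

\medskip

$(3)\Rightarrow(1)$ Let $(Z^*,\iota)$ be a free dual Banach lattice over $E$, and suppose that a sequence $(x_n)$ equivalent to the unit vector basis of $\ell_1$ spans a complemented subspace of $E$. Consider the compact subset
\[
L=\{\pm1,\pm2,\ldots\}\cup\{\pm\infty\}
\]
of $[-\infty,+\infty]$. Let $\eta_t\in\Ccal(L)^*$ denote evaluation at $t\in L$, and put
\[
\mu_n=\eta_n+\eta_{-n}-\eta_{+\infty}\qquad(n\in\N).
\]
Note that $\mu_n\to\eta_{-\infty}$ in the weak* topology. Let $T:E\to\Ccal(L)^*$ be a projection onto the closed span of $(x_n)$ followed by the map $\sum a_nx_n\mapsto\sum a_n\mu_n$. Its extension $\check T:Z^*\to\Ccal(L)^*$ is weak*-to-weak* continuous and positive, so $\check T=S^*$ for a positive operator $S:\Ccal(L)\to Z$.

For $n\in\N$, let $\sigma_n$ be the lattice isometry of $\Ccal(L)$ that exchanges the values of a function at the isolated points $n$ and $-n$. Its adjoint is a lattice isometry fixing every $\mu_m$, so $\sigma_n^*\circ\check T\circ\iota=T$. By uniqueness, $\sigma_n^*\circ\check T=\check T$, that is, $S\circ\sigma_n=S$. In particular, $S\chi_{\{n\}}=S\chi_{\{-n\}}$. Let $\chi_+,\chi_-\in\Ccal(L)$ be the characteristic functions of the positive and negative halves of $L$. It follows that the element $d=S\chi_+\wedge S\chi_-$ of $Z$ satisfies
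\[
0\leq S\chi_{\{n\}}\leq d\leq S\chi_\pm\qquad(n\in\N).
\]
For $w\in Z^*$ we have $w(d)=w^+(d)-w^-(d)$. Since $\check T$ is a lattice homomorphism, we also have $w^\pm(Sg)=(\check Tw)^\pm(g)$ for $g\in\Ccal(L)$. Hence
\begin{equation}\label{eq:sandwich}
(\check Tw)^+(\chi_{\{n\}})-(\check Tw)^-(\chi_-)\ \leq\ w(d)\ \leq\ (\check Tw)^+(\chi_+).
\end{equation}

For $w=\iota x_n$ we have $(\check Tw)^+=\eta_n+\eta_{-n}$ and $(\check Tw)^-=\eta_{+\infty}$, so the first inequality in \eqref{eq:sandwich} gives $(\iota x_n)(d)\geq1$. Therefore any weak* cluster point $v$ of the bounded sequence $(\iota x_n)$ satisfies $v(d)\geq1$. On the other hand, $\check Tv=\eta_{-\infty}$ by weak* continuity, so the second inequality gives $v(d)\leq\eta_{-\infty}(\chi_+)=0$. This is a contradiction.
\end{proof}

\begin{rem}
The proof of $(3)\Rightarrow(1)$ uses neither that $\iota$ is isometric nor that $\|\check T\|=\|T\|$. Thus, dropping these requirements from Definition \ref{def:free} does not produce a free object for any further Banach space.
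\end{rem}

\begin{rem}
The choice of $(\mu_n)$ is modelled on a standard example from the theory of Choquet simplices. The measures on $L$ fixed by every $\sigma_n^*$ form a weak* closed sublattice of $\Ccal(L)^*$. Its natural predual is the space of triples $(a,b,(t_n))$ with $t_n\to(a+b)/2$, ordered coordinatewise, and this space is not a lattice. The element $d$ plays the role of the infimum that is missing there.
\end{rem}

\end{document}
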